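# Bouncing singularities at non-zero angular deflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond the critical impact parameter, a light ray sent into an AdS black hole ends on the curvature singularity. We show that the dual thermal two-point function detects such rays even when they carry angular momentum. At small non-zero separation $\theta$, the continued Wightman function is singular at the endpoint of the real null geodesic that reaches $r=0$, is reflected there, and is deflected in total by $\theta$. The exponent is $2\Delta-\frac{d-1}{2}$, and the coefficient is obtained in closed form. The result holds for spherical and planar black holes of any mass, for all $d\ge3$ and $\Delta>d/2$, with no Regge or eikonal truncation. For $d\geq4$ we also determine two neighboring singularities, due to complex geodesics. At $\theta=0$ their leading contributions cancel, and the reflection at $r=0$ gives the radial bouncing singularity a non-zero coefficient.

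## 1 Introduction

A light ray passing a black hole is delayed and deflected. In AdS both effects are contained in the bulk phase shift [2]. They can also be read off from the dual CFT, whose thermal two-point function is singular where the ray returns to the boundary [3,4]. A ray aimed too close to the black hole ends on the curvature singularity instead, and one may ask whether the correlator still detects it.

For the radial ray it does. The geodesic that bounces off the singularity defines a complex time $T=t_c+i\beta/2$ [5,6]. At zero spatial separation, the stress-tensor sector has a corresponding singularity with exponent $2\Delta-\frac d2$ [7]. At fixed momentum the bounce comes with a reflection coefficient of modulus two [8].

Jia and Kulaxizi [1] recovered this singularity on the sphere by continuing the eikonal phase past the critical impact parameter. They also considered defining the delay and deflection of a captured ray by integrating the geodesic equation down to $r=0$. They found no singularity at the resulting points unless the deflection vanishes. Their calculation was done in the Regge limit, and they left open the effect of the omitted terms on the coefficient.

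Later work at non-zero separation has centered on complex turning points. Singularities of the stress-tensor sector were related to complex null geodesics in [9], and a singular locus was obtained in [11] as the Legendre transform of the turning-point action. The regime in which the turning points approach $r=0$, where the reflection is governed by the Stokes multiplier of a local equation, was analyzed in [11,12]. At fixed timelike $k/\omega$, however, the turning points that control the correlator stay away from $r=0$, which enters only through tunneling at complex frequency [11]. Similarly, [13] finds principal-sheet Borel singularities associated with $r=0$ for spacelike momenta, and leaves their meaning in position space open. The general argument of [10] that null separation implies a singularity uses the Hadamard form in a smooth spacetime. It does not decide the fate of a real ray with angular momentum, which has no turning point before $r=0$.

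In this note we show that these real rays do produce singularities, and we compute them. The main result is (5.5). An exact identity splits the reflection amplitude into two turning-point terms and a term reflected at $r=0$. The last is exponentially smaller than the others at imaginary frequency and angular momentum. It does not oscillate, however, and in position space it gives the singularity that lies furthest to the right.

Section 2 describes the geodesics and Section 3 the correlator. The amplitude is decomposed in Section 4, and the singularities are derived in Section 5. Sections 6 and 7 contain comments and conclusions. Appendix A proves the WKB estimates. Appendices B and C show that all other contributions to the exact correlator are regular near $T$. Appendix D treats $\theta=0$.

## 2 Bouncing null geodesics – gravity

With $u=1/r$ and unit AdS radius, the metric is

$$
ds^2=\frac1{u^2}\Big(-h\,dt^2+\frac{du^2}{h}+d\Sigma_\kappa^2\Big),\qquad h=1+\kappa u^2-\mu u^d .
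\tag{2.1}
$$

Here $d\ge3$ and $\mu>0$, with $\kappa=1$ for the sphere and $\kappa=0$ for the plane. In the planar case $\theta$ is the distance, and $\sin\theta$ is to be replaced by $\theta$. We set $b_c^2=\max_{u\ge0}h$ and

$$
\alpha=\frac{d-2}2,\qquad n=\frac d{d-1},\qquad q=\frac2n,\qquad \varpi=\frac\pi{d-1}.
$$

The tortoise coordinate and the radial bouncing time are

$$
z=\int_0^u\frac{du}{h},\qquad T=2\int_0^\infty\frac{du}h=t_c+\frac{i\beta}2 ,
$$

where the contour passes above the horizon pole. Near the singularity we use $\zeta=z-T/2$, for which

$$
h=-h_s\,\zeta^{-n}\big(1+O(\zeta^{2-n})\big),\qquad h_s=\mu\,[(d-1)\mu]^{-n}.
\tag{2.2}
$$

A null geodesic with $p=k/\omega=1/b$ reaches $r=0$ if $b>b_c$. Reflecting it there gives the phase shift $\omega\tau_0(p)$, deflection $\Delta\theta$ and delay $\Delta t$, where

$$
\tau_0=2\int_0^\infty\frac{du}h\sqrt{1-p^2h},\qquad
\Delta\theta=-\tau_0'=2\int_0^\infty\frac{du}{\sqrt{b^2-h}},\qquad
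\Delta t=\tau_0+p\,\Delta\theta .
\tag{2.3}
$$

These are the quantities proposed in Section 4 of [1]. The deflection is real and $\operatorname{Im}\Delta t=\beta/2$.

Let $\sigma(z)=\int_0^z\sqrt{1-p^2h}\,dz$. For small complex $p$, the turning points lie at $|\zeta|\sim|p|^q$, near the directions $n\arg\zeta=2\arg p+(2m+1)\pi$. We call the sector

$$
|n\arg\zeta-2\arg p-2\pi m|<\pi
\tag{2.4}
$$

the $m$-th gap. The rotation $p\to e^{i\pi}p$ moves each gap into the next. The value of $\sigma$ at $r=0$, reached through the $m$-th gap, is therefore

$$
s_m(p)=\tfrac12\,\tau_0(e^{i\pi m}p).
$$

A circuit around a turning point reflects $\sigma$ about its value there. The round-trip actions to the two turning points adjacent to gap $0$ are thus $\tau_{\pm1}=s_0+s_{\pm1}$. The continued eikonal phase of [1] is $S_+=b\,\tau_{-1}$.

Rescaling $u$ by $(\mu p^2)^{-1/d}$ in the integral for $\Delta\theta$ gives, for $m=0,\pm1$,

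$$
\tau_m=T-AB_m\,p^q\big(1+O(p^{2/d})\big),
\tag{2.5}
$$

$$
A=\frac{\Gamma(\frac1d)\Gamma(\frac12-\frac1d)}{(d-1)\sqrt\pi\,\mu^{1/d}},\qquad B_0=1,\qquad B_{\pm1}=e^{\mp i\pi/d}\cos\frac\pi d .
$$

The correction is holomorphic in $p^{2/d}$, so (2.5) may be differentiated. Put $\Theta_m=-\tau_m'$. For small $\theta>0$, define $p_m$ and $t_m$ by

$$
\Theta_m(p_m)=\theta,\qquad t_m(\theta)=\tau_m(p_m)+p_m\theta ,
\tag{2.6}
$$

on the branch

$$
p_m\sim\Big(\frac{\theta}{qAB_m}\Big)^{\frac d{d-2}},\qquad \arg p_m\to\frac{m\pi}{d-2},\qquad t_m-T\sim\frac{d-2}{2(d-1)}\,\theta\,p_m .
\tag{2.7}
$$

Thus $t_0(\theta)$ is the delay of the real geodesic (2.3) with deflection $\theta$, while $t_{\pm1}(\theta)$ belong to complex geodesics.

## 3 The thermal correlator – CFT

Consider a unit-normalized scalar operator with $\nu=\Delta-\frac d2>0$, dual to a free bulk field. With $k=\ell+\alpha$ on the sphere, the radial equation is

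$$
\partial_z^2\psi=(k^2h-\omega^2+U)\psi,\qquad
U=h\Big[\frac{\nu^2-\frac14}{u^2}-\frac\kappa4+\frac{(d-1)^2}4\mu u^{d-2}\Big].
\tag{3.1}
$$

At the boundary $U=(\nu^2-\frac14)z^{-2}+O(1)$, and at the singularity $U=-\frac14\zeta^{-2}+O(\zeta^{-n})$.

Let $g_\pm\sim z^{\frac12\pm\nu}$ be the Frobenius solutions. We call $\psi=g_-+Gg_+$ source normalized, and $G$ its response. In resonant cases $G$ is defined up to contact terms, which play no role here. With $W[\psi_1,\psi_2]=\psi_1\partial_z\psi_2-\psi_2\partial_z\psi_1$, two source-normalized solutions obey

$$
W[\psi_1,\psi_2]=2\nu\,(G_2-G_1).
\tag{3.2}
$$

The retarded function is given by the response of the ingoing solution [14]:

$$
G_R(t,\theta)=\frac{\pi^{d/2}\Gamma(\nu)}{\Gamma(\Delta)}\sum_{\ell\ge0}w(k)\,\Phi_k(\theta)\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\,G_{\rm in}(\omega,k),
\tag{3.3}
$$

$$
w(k)=\frac{\Gamma(\frac d2)}{\pi^{d/2}\Gamma(d-1)}\frac{k\,\Gamma(k+\alpha)}{\Gamma(k-\alpha+1)},\qquad
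\Phi_k(\theta)={}_2F_1\big(\alpha+k,\alpha-k;\alpha+\tfrac12;\sin^2\tfrac\theta2\big).
$$

On the plane the sum is an integral, $w$ is replaced by its leading power, and $\Phi_k$ is the angular average of a plane wave. In both cases $|\Phi_k|\le Ce^{\theta|\operatorname{Im}k|}$ for small real $\theta$. At fixed $\theta>0$ and $|\arg(ik)|<\frac\pi2$, the standard large-degree formula reads

$$
w(k)\Phi_k(\theta)=\frac{(-i)^{d-2}}{(2\pi)^{d/2}}\Big(\frac{ik}{\sin\theta}\Big)^{\alpha}e^{ik\theta}\big(1+O(1/k)\big).
\tag{3.4}
$$

The Wightman functions $G_+$ and $G_-$ are holomorphic for $-\beta<\operatorname{Im}t<0$ and $0<\operatorname{Im}t<\beta$ respectively, and $G_+=G_--iG_R$ for $t>0$. We continue $G_+$ across the real axis at a fixed point $t_*\in(0,\pi/b_c)$. From there we follow the straight line to $T+r_0$, where $r_0>0$ is small and independent of $\theta$. Appendix C shows that this continuation exists for small $\theta$. All statements below refer to this sheet.

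## 4 Beyond the eikonal amplitude

Set $\Omega=i\omega$ and $k=p\omega$. We take $|\Omega|$ large, with $-\frac\pi3\le\arg\Omega\le\frac\pi2+\delta$ and $|p|\le\epsilon$, and define

$$
\lambda=|\Omega||p|^q,\qquad a=2\arg p+n\arg\Omega .
$$

Strict inequalities between angles are always imposed with a fixed margin. The symbol $\simeq$ means equality up to a factor $1+O(1/\lambda)$, uniformly in such ranges. The margins and the small angle $\delta$ are fixed first. We then choose a small radius $R$, a large length $L$, and finally $\epsilon$, $r_0$ and the bound $\theta_0$ on $\theta$, in this order.

Let $y_0$ be the solution of (3.1) that vanishes at $z=Le^{-2i\delta}$. For $1\le|j|\le3$, let $y_j$ vanish at $\zeta=Re^{i(j\pi-2\delta)}$, on the logarithmic cover of a disc around $\zeta=0$. Appendix A shows that they can be normalized so that

$$
W[y_j,y_{j+1}]=i,\qquad y_j=\frac{i^j\,e^{-(-1)^j\Omega\sigma}}{\sqrt{2\Omega\,\partial_z\sigma}}\big(1+O(1/\Omega)\big).
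\tag{4.1}
$$

The first relation is exact. The second holds away from $\zeta=0$, on paths along which $y_j$ decays toward its zero.

Let $\psi_{\rm reg}\sim\sqrt{2\pi\zeta/(2-n)}$ be the solution with no logarithm at $r=0$, and put $D_j=W[y_j,\psi_{\rm reg}]$. The first relation in (4.1) implies

$$
y_{j-1}+y_{j+1}=X_j\,y_j,\qquad X_j=-iW[y_{j-1},y_{j+1}],\qquad X_jD_j=D_{j-1}+D_{j+1}.
\tag{4.2}
$$

These are the Stokes and TQ relations familiar from anharmonic oscillators [15], here applied to the full radial equation. The reflection amplitude is $X_0$. In Appendix A we prove

$$
D_j\simeq e^{-(-1)^j\Omega s_m}\qquad\text{if}\quad|a+2\pi m-nj\pi|<\pi,
\tag{4.3}
$$

$$
X_j\simeq e^{(-1)^j\Omega(s_m+s_{m+1})}\qquad\text{if}\quad|a+(2m+1)\pi-nj\pi|<\pi,
\tag{4.4}
$$

and, for all $\lambda\geq0$ and some $c>0$,

$$
|X_0|\le C\,|e^{\Omega T}|\,e^{-c\lambda}\qquad\text{if}\quad|a|<\pi-\tfrac{n\pi}2 .
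\tag{4.5}
$$

For real positive $\omega$ and $k$, (4.4) gives $X_0\simeq e^{i\omega\tau_{-1}}$, which is the amplitude used in [1].

We need $X_0$ near $a=0$, where it is not a single exponential. Substituting $D_{\pm1}=(D_0+D_{\pm2})/X_{\pm1}$ into $X_0=(D_1+D_{-1})/D_0$ gives the exact decomposition

$$
\boxed{X_0=\frac1{X_1}+\frac1{X_{-1}}+Z,\qquad Z=\frac{D_2}{D_0X_1}+\frac{D_{-2}}{D_0X_{-1}}.}
\tag{4.6}
$$

Since $n\pi=\pi+\varpi$, equations (4.3) and (4.4) yield

$$
\frac1{X_{\pm1}}\simeq e^{\Omega\tau_{\pm1}}\quad(|a\mp\varpi|<\pi),\qquad\quad
Z\simeq2\,e^{\Omega\tau_0}\quad(|a|<\pi-2\varpi).
\tag{4.7}
$$

The term $Z$ carries the action of the real geodesic (2.3). Each term in (4.6) is an exact holomorphic function with its own relative error bound, so it is meaningful to keep $Z$ even where it is subdominant.

For $d=3$ the second range in (4.7) is empty, and we use (4.2) once more:

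$$
Z=\sum_\pm\frac{D_{\pm3}}{D_0X_{\pm1}X_{\pm2}}+\sum_\pm\frac{D_{\pm1}}{D_0X_{\pm1}X_{\pm2}} .
\tag{4.8}
$$

For $|a|<\frac\pi2$ the first sum is $\simeq2e^{\Omega\tau_0}$. The terms of the second sum are $\simeq e^{\Omega(\tau_0+s_{\pm1}-s_{\pm2})}$. Their actions have the form (2.5), with $B=1\mp\frac{\sqrt3}2i$.

## 5 Thermal two-point function and singularities

In Appendix C we derive from (3.3) the representation

$$
G_+(t,\theta)=G_{\rm reg}+C_\Delta\int^\infty d\Omega\;\Omega^{2\Delta-\frac d2}e^{-\Omega t}\,I(\Omega),\qquad I(\Omega)=\int_0^\epsilon dp\;\mathcal A\,X_0 .
\tag{5.1}
$$

Both integrals run over real values, and the lower limit in $\Omega$ is any large constant. The function $G_{\rm reg}$ is holomorphic for $|t-T|<2r_0$ and bounded uniformly for $0\le\theta<\theta_0$. The remaining factors are

$$
C_\Delta=\frac{e^{-i\pi(2\Delta-\frac d2+1)}}{2^{2\Delta-\frac d2}\,\Gamma(\Delta)\Gamma(\nu+1)},\qquad
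\mathcal A=\frac{(2\pi)^{\frac d2}i^{d-2}}{\Omega^{\alpha}}\,\tilde w(k)\Phi_k(\theta)\,(1-p^2)^\nu\big(1+O(1/\Omega)\big).
\tag{5.2}
$$

Here $ik=\Omega p$, and the error term is holomorphic. The weight is $\tilde w=i\tan(\pi k)\,w$ for odd $d$ on the sphere, and $\tilde w=w$ otherwise. By (3.4), for $\theta>0$ and $|\arg(\Omega p)|<\frac\pi2$,

$$
\mathcal A=\Big(\frac p{\sin\theta}\Big)^\alpha(1-p^2)^\nu\,e^{\Omega p\theta}\,\big(1+O(1/\Omega p)\big).
$$

### 5.1 Non-zero deflection

Fix $0<\theta<\theta_0$ and take $|\arg\Omega|<\frac\pi4$. Cut the $p$-integral at $p=(\lambda_0/\Omega)^{1/q}$, with $\lambda_0$ a large constant. On the inner part $|\Omega p|=o(|\Omega|)$, so it is bounded by $|e^{\Omega T}|e^{o(|\Omega|)}$. Its contribution to (5.1) is holomorphic for $|\arg(t-T)|<\frac{3\pi}4$.

On the outer part we insert (4.6), and also (4.8) if $d=3$. Let $I_m$ be the integral of the term with action $\tau_m$. We move each integral to its own ray $\arg p=\text{const}$, joined to the endpoints by circular arcs. The inner arcs obey the bound just given. For every ray used below, $\operatorname{Re}(B\Omega p^q)>0$ along the outer arc. For small $\theta_0$, that arc is therefore exponentially small relative to $e^{\Omega T}$.

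**Saddle points.** On the ray $p=xp_m$,

$$
\partial_x(\theta p+\tau_m)=-p_m\int_1^xp_m\Theta_m'(x'p_m)\,dx' .
$$

By (2.5) the integrand has argument $O(\epsilon^{2/d})$. If $|\arg(\Omega p_m)|<\frac\pi2$, the real part of $\Omega(\theta p+\tau_m)$ thus has a single non-degenerate maximum, at $x=1$. Laplace's method gives

$$
I_m=N_m\Big(\frac{p_m}{\sin\theta}\Big)^\alpha(1-p_m^2)^\nu\sqrt{\frac{2\pi}{\Omega\,\Theta_m'(p_m)}}\;e^{\Omega t_m}\big(1+O(1/\Omega)\big),
\tag{5.3}
$$

with $N_0=2$ and $N_{\pm1}=1$. The ranges in (4.7) and (4.8) allow this in the following cases:

- $m=0$, for all $d\ge3$ and $|\arg\Omega|<\frac\pi4$;
- $m=\pm1$, for $d\ge5$ and small $|\arg\Omega|$;
- $m=\pm1$, for $d=4$ and small $\mp\arg\Omega>0$.

In particular, the contribution of $I_0$ to (5.1) is holomorphic for $|\arg(t-t_0)|<\frac{3\pi}4$ and singular at $t_0$.

**The other terms are regular at $t_0$.** Take $\Omega$ real. On the ray $\arg p=\vartheta$, the maximum of $\operatorname{Re}(\theta p-ABp^q)$ is, to leading order in $\theta$,

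$$
(t_0-T)\left[\frac{\cos^q\vartheta}{\operatorname{Re}(Be^{iq\vartheta})}\right]^{\frac d{d-2}} .
\tag{5.4}
$$

The corrections in (2.5) change this by a factor close to one. It therefore suffices to find, for each remaining term, a ray on which the bracket is smaller than one.

- For $B_{\pm1}$ and $d\ge5$, take $\vartheta=\pm\frac\pi{d-2}$. The bracket is $\cos^{(d-2)/d}(\frac\pi{d-2})/\cos\frac\pi d$. It is smaller than one because $x^{-1}\log\cos x$ decreases on $(0,\frac\pi2)$.
- For $B_{\pm1}$ and $d=3,4$, the bracket tends to zero as $\vartheta\to\pm\frac\pi2$.
- For $B=1\mp\frac{\sqrt3}2i$, the bracket equals one at $\vartheta=0$ and has non-zero derivative there.

All these rays lie within the stated ranges of $a$. Hence the remaining terms are holomorphic in a half-plane $\operatorname{Re}t>\text{const}$ that contains $t_0$.

**The other terms are regular at $t_{\pm1}$, for $d\ge4$.** By (2.7), the ratio $(t_{\pm1}-T)/(t_0-T)$ tends to a number of modulus greater than one and argument $\pm\frac\pi{d-2}$. It follows that $|\arg(t_{\pm1}-t_0)|<\frac{3\pi}4$. So $I_0$ and the inner part contribute holomorphically at $t_{\pm1}$.

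To treat $I_1$ at $t_{-1}$, give $\Omega$ a small positive argument. For $d\ge5$ we use (5.3) and $\operatorname{Re}\Omega(t_{-1}-t_1)>0$. For $d=4$ we choose the ray on which $\Omega p$ is imaginary. This gives $|I_1|\le|e^{\Omega T}|e^{o(|\Omega|)}$, and $\operatorname{Re}\Omega(t_{-1}-T)>0$. The argument for $I_{-1}$ at $t_1$ is the mirror image. Each half-plane of convergence also contains the horizontal half-line to the right of the point in question.

Inserting (5.3) into (5.1) now gives the result.

> **Main result.** Let $d\ge3$, $\mu>0$, $\Delta>d/2$ and $\kappa\in\{0,1\}$. There are $r_0,\theta_0>0$ such that, for $0<\theta<\theta_0$, the Wightman function continued as in Section 3 is holomorphic for $|t-T|<2r_0$, $\operatorname{Re}t>\operatorname{Re}t_0(\theta)$. For $d\ge4$ it continues further to the left, along horizontal lines, up to $t_{\pm1}(\theta)$. As $t-t_m\to0^+$,
>
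> $$
> G_+(t,\theta)=N_m\,C_\Delta\Big(\frac{p_m}{\sin\theta}\Big)^{\frac{d-2}2}(1-p_m^2)^{\nu}\sqrt{\frac{2\pi}{\Theta_m'(p_m)}}\;\frac{\Gamma(2\Delta-\frac{d-1}2)}{(t-t_m)^{2\Delta-\frac{d-1}2}}\,\big(1+O(t-t_m)\big).
> \tag{5.5}
> $$
>
> This holds with $N_0=2$ for all $d\ge3$, and with $N_{\pm1}=1$ for $d\ge4$. All powers are on the principal branch.

The positions and coefficients in (5.5) are exact functions of $\theta$, defined by (2.3) and (2.6). For $d=4$ the positions behave at small angle as

$$
t_0-T\sim\frac{4\pi\sqrt\mu}{3\,\Gamma(\frac14)^4}\,\theta^3,\qquad t_{\pm1}-T\sim\pm2i\,(t_0-T).
$$

### 5.2 The limit of zero deflection

As $\theta\to0$ the singularities merge, and the integral is dominated by $\lambda=O(1)$. With $x=\Omega\zeta$ and $\xi=h_sp^2\Omega^n$ fixed, (3.1) tends to

$$
\partial_x^2y=\Big(1+\xi x^{-n}-\frac1{4x^2}\Big)y .
\tag{5.6}
$$

This is the local equation of [1,11,12]. Correspondingly, $e^{-\Omega T}X_0$ tends to its Stokes multiplier $\mathcal X(\xi)$ (Appendix A). Define

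$$
\mathcal F(y)=\int d^{d-1}v\;e^{v_1y}\,\mathcal X(v^2).
$$

Let $t\to T$ with $|\arg(t-T)|\le\frac\pi3$ and $\theta\le c|t-T|^{1-n/2}$, for a small constant $c$. The bound (4.5) justifies dominated convergence in (5.1), and

$$
G_+=C_\Delta\frac{(d-1)^{\frac d2}\sqrt\mu}{(2\pi)^{\alpha}}\int_0^\infty d\Omega\,\Omega^{2\Delta-\frac d2-1}e^{-\Omega(t-T)}\,\mathcal F\Big(\frac{\theta\,\Omega^{1-\frac n2}}{\sqrt{h_s}}\Big)+o\big(|t-T|^{\frac d2-2\Delta}\big).
\tag{5.7}
$$

At $\theta=0$ the integral equals $\Gamma(2\Delta-\frac d2)\,\mathcal F(0)\,(t-T)^{\frac d2-2\Delta}$. Appendix D shows that the two turning-point terms of (4.6) cancel in $\mathcal F(0)$, and that

$$
\mathcal F(0)=\int d^{d-1}v\;\mathcal Z(v^2)>0,
\tag{5.8}
$$

where $\mathcal Z$ is the function $Z$ of equation (5.6).

## 6 Comments on the result

The singularity at $t_0$ justifies the prescription (2.3) for the delay and deflection of captured rays. These functions are real analytic for $b>b_c$, so the singular locus at small $\theta$ determines them on that whole range. The singularity was not seen in [1] because the Regge limit retains only $e^{\Omega\tau_{-1}}$. Its weight $N_0=2$ is the number associated with a Bessel equation of order zero, as in the radial problem [8,18].

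There is no conflict with the dominance of turning points in momentum space [11,13]. For real $\Omega$ and small real $p$, the term $Z$ is smaller than $1/X_{\pm1}$ by a factor of about $e^{-A\lambda\sin^2(\pi/d)}$. The order is reversed only after the integral over $p$.

For $d=4$ the saddles $p_{\pm1}$ tend to the imaginary axis. They correspond to the geodesics with imaginary $b$ considered in [1,9]. In [1] their contribution was conditional on the integration contour, and (5.5) establishes it. The exponent $2\Delta-\frac d2+1$ quoted there is the power of the integrand before integration over $b$. The integration lowers it by one half, to the bulk-cone value of [4].

Finally, the Regge approximation replaces $\mathcal X(v^2)$ by $\exp(-c\,e^{i\pi/d}|v|^q)$ with $c>0$, which would make $\mathcal F(0)$ negative imaginary. By (5.8), the correction factor left open in [1] is $i$ times a positive number that depends only on $d$. The location and exponent found there at $\theta=0$ are therefore correct, while the phase of the coefficient changes by $\pi/2$.

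## 7 Summary and conclusions

At small non-zero separation, the holographic thermal two-point function is singular on real null geodesics reflected at the curvature singularity. We computed the exponent and coefficient of this singularity, and of two complex companions for $d\geq4$. Equation (5.7) describes the approach to the radial singularity at $\theta=0$.

The derivation requires $\theta<\theta_0$, that is, sufficiently large $b$, and we have not estimated $\theta_0$. We have not shown that the singularity persists on the same sheet for all $b>b_c$, nor treated $t_{\pm1}$ in $d=3$. It would be interesting to follow it to the photon sphere, and to extend (4.6) to charged and rotating black holes.

## A WKB analysis of the radial equation

### A.1 Basic estimates

Put $\Pi=\sqrt{k^2h-\omega^2}$, $S=\int\Pi\,dz$ and $\psi=\Pi^{-1/2}\Psi$. Then

$$
\partial_S^2\Psi=(1+\mathcal R)\Psi,\qquad\mathcal R=U\Pi^{-2}-\Pi^{-3/2}\partial_z^2\Pi^{-1/2}.
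$$

Call a path progressive if $|\arg dS|<\frac\pi2$ along it, with a margin. We use three standard estimates, which follow from Volterra equations with bounded kernels ([17], Chapters 6 and 12). They hold for first derivatives as well.

1. A solution that vanishes at the far end of a progressive path is proportional to $e^{-S}\big(1+O(\int|\mathcal R\,dS|)\big)$, up to a term that is exponentially small away from that end.
2. Suppose the path starts at a singular point $S=0$, with $\mathcal R=(\nu'^2-\frac14)S^{-2}+\tilde{\mathcal R}$ and $\nu'\geq0$. Then the same holds with $\sqrt{2S/\pi}\,K_{\nu'}(S)$ in place of $e^{-S}$ and $\tilde{\mathcal R}$ in place of $\mathcal R$.
3. Along a level curve of $\operatorname{Re}S$, the quantity $|\Psi|+|\partial_S\Psi|$ changes at most by a factor $C\exp(C\int|\mathcal R\,dS|)$.

Let $\Lambda=|\omega|+|k|$. On compact paths that avoid turning points and $r=0$, the error integrals are $O(1/\Lambda)$. This includes paths that start at the boundary, where $\nu'=\nu$. A source-normalized solution vanishing at the end of such a progressive path is, away from the endpoints,

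$$
\psi=\frac{\sqrt\pi}{\Gamma(\nu)}\Big(\frac{\Pi(0)}2\Big)^{\nu-\frac12}\sqrt{\frac{\Pi(0)}{\Pi}}\;e^{-S}\big(1+O(1/\Lambda)\big).
\tag{A.1}
$$

Its response is holomorphic and polynomially bounded, as one sees by evaluating $W[g_-,\psi]$ at $|z|=1/\Lambda$.

Suppose the paths of two such solutions are joined by a level curve $\operatorname{Re}S=S_*$ that avoids turning points and singular points. Transporting one solution along this curve and using (3.2) gives

$$
|G_1-G_2|\le\Lambda^{O(1)}e^{-2S_*}.
\tag{A.2}
$$

### A.2 The solutions $y_j$ and the Wronskians $D_j$

Join the zeros of $y_j$ and $y_{j+1}$ by two chords through the point $\zeta=Re^{i(j\pi+\pi/2-\arg\Omega)}$. For $y_0$, first follow the straight line from its zero toward $T/2$ until $|\zeta|=R$. These paths avoid $\zeta=0$, and $\operatorname{Re}(\Omega\zeta)$ is strictly monotonic on them. For small $\epsilon$ they are thus progressive for both solutions, in opposite directions. We normalize $y_0$ by its WKB value at a fixed point, and the others by $W[y_j,y_{j+1}]=i$. Estimate 1 then gives (4.1).

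To compute $D_j$, follow the ray $\arg\zeta=j\pi-\arg\Omega$ from $\zeta=0$ to a fixed radius $R_1\ll R$. Then continue along a chord to the zero of $y_j$, or to the straight line above if $j=0$. The condition in (4.3) says that this ray lies in the gap (2.4).

By (2.2), $-p^2h$ stays away from the negative real axis on the ray, so $|\arg\partial_z\sigma|<\frac\pi2$. The path is therefore progressive for $S=(-1)^j\Omega(\sigma-s_m)$. On it,

$$
\mathcal R=-\frac1{4S^2}+O\big((|S|+\lambda)^{-2}\big).
$$

For $|S|\gtrsim\lambda$ this follows from $|S|\sim|\Omega\zeta|$. For $|S|\lesssim\lambda$ one has $|S|\sim|\Omega p\,\zeta^{1-n/2}|$. The relative corrections to $-1/(4S^2)$ are then $O(|\zeta|^{2-n}+|\zeta|^n/|p|^2)$, which is $O(|S|^2/\lambda^2)$.

Estimate 2 with $\nu'=0$ now gives

$$
y_j\simeq\frac{i^j\,e^{-(-1)^j\Omega s_m}}{\sqrt{2\Omega\,\partial_z\sigma}}\sqrt{\frac{2S}\pi}\,K_0(S).
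$$

As $\zeta\to0$, we have $S/\partial_z\sigma\sim e^{-ij\pi}\Omega\zeta/(1-\frac n2)$ and $K_0(S)\sim-(1-\frac n2)\log\zeta$. The coefficient of $-\zeta^{1/2}\log\zeta$ in $y_j$ is therefore $\simeq\sqrt{(2-n)/2\pi}\;e^{-(-1)^j\Omega s_m}$. Since $W[-\zeta^{1/2}\log\zeta,\zeta^{1/2}]=1$, this proves (4.3).

For bounded $\lambda$, write (3.1) as $\partial_x^2y=(1-p^2h+U/\Omega^2)y$, with $x=\Omega\zeta$. For $1\le|x|\le R|\Omega|$, the perturbation is bounded by the integrable function $C|x|^{-n}$ and converges to that of (5.6). Outside this region its integral tends to zero, because $p^2\Omega\to0$. The Volterra equation then shows that $e^{-(-1)^j\Omega T}X_j$ converges to the corresponding multiplier of (5.6), uniformly for bounded $\xi$. In particular it is bounded.

### A.3 The multipliers $X_j$

Let $[\,\cdot\,]$ denote reduction modulo $2\pi$ to $(-\pi,\pi)$. Equations (4.3) and (2.5) give

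$$
\log\big|D_j\,e^{(-1)^j\Omega T/2}\big|=\frac{A\lambda}2\Big(\cos\frac{[a-nj\pi]}n+O(\epsilon^{2/d})\Big)+O(1/\lambda).
$$

Put $a'=a+(2m+1)\pi-nj\pi$ and suppose $0<a'<\pi$. Then $D_j$ belongs to gap $m$, and $D_{j+1}$ to gap $m+1$. The reduced angles of $D_{j+1}$ and $D_{j-1}$ are $a'-\varpi$ and $[a'+\varpi]$. The first is smaller in modulus, so $D_{j+1}$ dominates in (4.2), and (4.4) follows. For $-\pi<a'<0$ the term $D_{j-1}$ dominates and gives the same answer.

This argument excludes thin sectors around $a'=0$ and $a'=\pm(\pi-\varpi)$. At fixed $p$ they are sectors of the $\Omega$-plane, and all the estimates above hold in a slightly wider range of $\arg\Omega$ than we use. The function

$$
\Omega p^q\big(X_j\,e^{-(-1)^j\Omega(s_m+s_{m+1})}-1\big)
$$

is holomorphic and of exponential type in each thin sector. It is uniformly bounded on the two sides and, by A.2, on the arc $\lambda=\lambda_0$. The Phragmén–Lindelöf theorem bounds it inside, which completes the proof of (4.4).

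For $|a|<\pi-\frac{n\pi}2$, both $\operatorname{Re}(B_{\pm1}\Omega p^q)$ are positive. The bound (4.5) then follows from (4.4) away from $a=0$, from (4.2) and (4.3) near $a=0$, and from A.2 for bounded $\lambda$.

## B The complex tortoise coordinate

Write $u=\rho e^{i\chi}$ and $\varphi=\arg T$. For $0<\chi\le\varpi$ and $c\ge0$,

$$
\operatorname{Im}\frac{h+c}{u^2}=-(1+c)\rho^{-2}\sin2\chi-\mu\rho^{d-2}\sin\big((d-2)\chi\big)<0 .
$$

So $h$ omits $(-\infty,0]$ in this sector, and $2\chi-\pi<\arg h<2\chi$. On the ray $\chi=\frac\pi d$ we have $0\le\arg h<\frac{2\pi}d$, hence $|\arg dz|\le\frac\pi d$. Therefore $0<\varphi\le\frac\pi d$.

**The half-strip.** The function $V=\operatorname{Im}(e^{-i\varphi}z)$ is harmonic in the sector and has no critical points. It vanishes at $u=0$ and $u=\infty$, and is negative on the positive real axis. Along a ray,

$$
|h|^2\,\partial_\rho V=\sin(\chi-\varphi)-\kappa\rho^2\sin(\chi+\varphi)+\mu\rho^d\sin\big((d-1)\chi+\varphi\big).
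\tag{B.1}
$$

At $\chi=\varpi$ this changes sign once, from positive to negative, so $V>0$ on that edge. The zero set of $V$ is thus a single arc from $0$ to $\infty$, which $z$ maps onto the segment $[0,T/2]$. By boundary correspondence, $z$ maps the region $V<0$ conformally onto the half-strip

$$
0<\operatorname{Im}z<\beta/4,\qquad 0<\arg z<\varphi .
$$

The inverse $u(z)$ extends to the mirror half-strip by reflection. It also extends to all large $\operatorname{Re}z$, as a series in $e^{-4\pi z/\beta}$. For small $\delta$ it is therefore holomorphic in the sector $-2\delta\le\arg z\le0$ used to define $y_0$.

**The phase of $h$.** We claim that $\operatorname{Im}h\ge0$ wherever $V\ge0$ in the sector. For $\chi\ge\frac\pi d$ this is immediate from

$$
\operatorname{Im}h=\kappa\rho^2\sin2\chi-\mu\rho^d\sin d\chi .
$$

For $\chi<\frac\pi d$ the last coefficient in (B.1) is positive, so $V$ is negative at large $\rho$. If also $\chi\le\varphi$, then $V$ first decreases and then increases to zero, so it is negative throughout.

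If $\chi>\varphi$ and $V\ge0$ at $\rho_1$, then $\partial_\rho V<0$ at some $\rho_2\ge\rho_1$. There $\operatorname{Im}(e^{i(\varphi-\chi)}h)>0$, which with the range of $\arg h$ gives $\arg h>\chi-\varphi>0$. Since $\operatorname{Im}h/\rho^2$ decreases along the ray, $\operatorname{Im}h>0$ at $\rho_1$ too. This proves the claim.

Let $z_S=T/2+Re^{-i(\pi+2\delta)}$ be the zero of $y_{-1}$. For small $R$, the segment $[0,z_S]$ lies in the part of the sector where $V\ge0$, except for a final piece. On that piece $\arg h$ is close to $\varpi$, by (2.2). Hence

$$
0\le\arg h<\pi\quad\text{on }[0,z_S],\qquad\varphi<\arg z_S<\varphi+\delta .
\tag{B.2}
$$

**A level curve.** Take $p^2=-P$, with $P$ in a compact subset of $(0,\infty)$. Let $\mathcal U$ be the half-strip together with the triangle with vertices $0$, $T/2$ and $z_S$. The function

$$
F=\operatorname{Im}\big[e^{i\delta}(\sigma-T/2)\big]
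$$

is harmonic in $\mathcal U$, has no critical points there, and tends to $+\infty$ at infinity. It is negative at $z=0$. It increases along the real axis and, by (B.2), along $[0,z_S]$.

The other two edges of $\mathcal U$ are $\arg\zeta=0$ and $\arg\zeta=-\pi-2\delta$. On both, $F=|\zeta|\sin\delta\geq0$ at $P=0$. Moreover

$$
\partial_P\sigma=\frac12\int_0^u\frac{du}{\sqrt{1+Ph}},
$$

where we integrate along a ray in the $u$-plane. For the first edge $\chi=0$, and the integrand has argument $0$ or $\frac\pi2$. For the second, $\chi=\varpi+O(\delta)$. On the ray $\chi=\varpi$, $\arg h$ stays in a compact subset of $[0,2\varpi)$, so for small $\delta$ the integrand has argument in $(0,\pi-\delta)$. In both cases $\partial_PF>0$.

It follows that $F\ge2c_1$ on these two edges, for some $c_1\in(0,1)$. The level set $F=c_1$ is then a compact one-dimensional manifold with exactly two endpoints. It therefore contains an arc joining the real axis to $[0,z_S]$. On the real axis $F$ increases with $P$, so the real endpoint lies in $(0,L)$ for a large $L$ that does not depend on the range of $P$.

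## C From the retarded function to the Laplace integral

We deform two-dimensional cones in $(\omega,k)$-space, each consisting of the positive multiples of a curve. Only their parts at large $\Lambda$ are moved. Bounded pieces give entire functions of $t$, and an edge that stays at $k=0$ contributes nothing.

We call a function *regular* if it is holomorphic and bounded, uniformly for small $\theta$, on a fixed neighborhood of the broken line $t_*e^{-i\pi/4}\to t_*\to T$. Fix $\varphi'\in(\varphi,\arg z_S)$. A polynomially bounded response gives a regular function when integrated over any cone with

$$
-\tfrac\pi2\le\arg\omega\le-\varphi',\qquad|k|\le C|\omega| .
\tag{C.1}
$$

**Step 1: a wall.** By finite propagation speed, (3.3) is unchanged for $t<2L$ if $G_{\rm in}$ is replaced by the response $G_L$ of the solution $\psi_L$ that vanishes at $z=L$.

Let $H=-\partial_z^2+U+k^2h$ on $(0,L)$, with the normalizable condition at $0$ and the Dirichlet condition at $L$. By Hardy's inequality, its numerical range lies in

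$$
\{e_1+e_2k^2:\ e_1\ge-C,\ \ \textstyle\min_{[0,L]}h\le e_2\le b_c^2\}.
\tag{C.2}
$$

If $\omega^2$ is at distance at least one from this set, then $G_L$ is holomorphic and polynomially bounded. To see this, cut off $g_-$ at $z\sim1/\Lambda$ and correct the error with the resolvent of $H$, whose norm is at most one. The condition holds in particular for $\operatorname{Im}\omega\ge C'+b_c|\operatorname{Im}k|$.

**Step 2: the sum over $\ell$.** Smear (3.3) in time near $t_*$. By Step 1, the summand is entire in $k$ and of exponential type less than $2\pi$. It decays rapidly for real $k$, since the poles of $G_L$ have $|\omega|\gtrsim|k|$. It has parity $(-1)^d$ and vanishes at the points of $\alpha+\mathbb Z$ with $|k|<\alpha$.

For even $d$, Poisson summation turns the sum exactly into $\int_0^\infty dk$. For odd $d$, the sum equals $\int_0^\infty dk\;i\tan\pi k$, on a contour below the poles. Indeed, the half residues reproduce the sum. The principal value vanishes, because the Fourier transform of $\tan\pi k$ is supported on $2\pi\mathbb Z\setminus\{0\}$. This gives the weight $\tilde w$ of (5.2).

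**Step 3: two halves.** Choose $\eta>0$ small. For large real $k$, replace the interval $|\operatorname{Re}\omega|<\eta k$ of the frequency contour by the lower semicircle. By (C.2) no poles are crossed. Cut the contour at $\omega=-i\eta k$. The left half is holomorphic in the first quadrant of $t$, and the right half in the fourth.

We show below that the right half continues across $t_*$. Then $G_+=G_--iG_R$ has the same boundary value near $t_*$ as a function holomorphic above the real axis, and so it continues too. Both $G_-$ and the left half are holomorphic near $T$.

In the right half take $t$ near $t_*e^{-i\pi/4}$. There the decay of $e^{-i\omega t}$ outweighs the growth of $\Phi_k$ for small $\theta$. Rotate the real frequencies to $\arg\omega=\delta$, and then rotate $k$ to $\arg k=\delta-\frac\pi2$. The condition of Step 1 holds throughout. The edge at the cut sweeps out a cone of type (C.1), and the bounded offsets of the original contours can be removed at the cost of similar regular terms. We arrive at the cone over the curve

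$$
\Gamma_1=\big\{(\eta e^{i\chi},-ie^{i\delta}):-\tfrac\pi2\le\chi\le\delta\big\},\qquad
\Gamma_2=\big\{e^{i\delta}(1,-i\sqrt P):\eta^{-2}\ge P\ge0\big\}.
$$

**Step 4: isolating the bounce.** Following the idea of [8], we compare $\psi_L$ with a solution that decays on the other side of the singularity. Let $\psi_S\propto y_{-1}$ be source normalized, with response $G_S$, and write $G_L=G_S+(G_L-G_S)$.

In the first term, lower the angle $\delta$ in $\Gamma_1$ and $\Gamma_2$ continuously to $-\varphi'$. By (B.2), the segment $[0,z_S]$ remains progressive throughout, provided $\eta$ is small. The final cone and the cone swept out by its edge are of type (C.1). This term is therefore regular.

For the second term we use (A.2). On $\Gamma_1$, a short level curve near $z=0$ gives $G_L-G_S=O(e^{-c|k|})$, with $c$ independent of $\eta$. This contribution is regular for small $\eta$. On the part of $\Gamma_2$ with $P\ge\epsilon^2$, the level curve of Appendix B gives

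$$
|G_L-G_S|\le\Lambda^{O(1)}\,|e^{i\omega T}|\,e^{-2c_1|\omega|},
$$

which is again regular. What remains is the region $\arg\Omega=\frac\pi2+\delta$, $\arg p=-\frac\pi2$, $|p|\le\epsilon$. Here $a=-\pi+\frac{n\pi}2+n\delta$, so (4.5) applies.

**Step 5: the amplitude.** Expanding $\psi_L$ in $y_0$ and $y_1$, and using (3.2) and (4.2), gives

$$
2\nu(G_L-G_S)=iW[\psi_S,y_0]\,\big(W[\psi_L,y_0]\,X_0-W[\psi_L,y_1]\big).
$$

At $p=0$, the paths of $\psi_L$ and $y_1$ are joined by the level line $\operatorname{Re}(\Omega\zeta)=-\frac12|\Omega|R\sin\delta$, which passes above $\zeta=0$. This curve persists for $|p|\le\epsilon$. Hence $W[\psi_L,y_1]=O(|e^{\Omega T}|e^{-c|\Omega|})$, and its contribution is regular.

Let $\psi_\partial$ be the source-normalized solution that vanishes at $z=Re^{i(\pi-2\delta)}$. By (A.2), it differs from $\psi_L$ and $\psi_S$ by exponentially small multiples of $g_+$. Also $W[g_+,y_0]$ is polynomially bounded, by (A.1). Up to regular terms, we may therefore replace $G_L-G_S$ by

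$$
\frac i{2\nu}W[\psi_\partial,y_0]^2X_0=-\frac{2\pi i\,e^{-2\pi i\nu}}{\Gamma(\nu)\Gamma(\nu+1)}\Big(\frac\Omega2\Big)^{2\nu}(1-p^2)^\nu X_0\,\big(1+O(1/\Omega)\big).
\tag{C.3}
$$

Here we used (4.1), and (A.1) with $\Pi(0)=e^{-i\pi}\Omega\sqrt{1-p^2}$. The left side is holomorphic, and the estimate holds, in the whole range of Section 4.

**Step 6: rotation to real $\Omega$.** Move $(\arg\Omega,\arg p)$ linearly from $(\frac\pi2+\delta,-\frac\pi2)$ to $(0,0)$. The bound (4.5) holds throughout. The edge $|p|=\epsilon$ therefore contributes a function holomorphic in a fixed disc around $T$.

At each stage the integral converges for $\operatorname{Re}\Omega(t-T)>\epsilon\theta|\Omega|$. These half-planes successively cover the line from $t_*$ to $T+r_0$, which proves the continuation. Inserting (C.3) into (3.3), with $d\omega\,dk=-\Omega\,d\Omega\,dp$ and $G_+=G_--iG_R$, gives (5.1) and (5.2).

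## D The coefficient at zero separation

For equation (5.6), let $y_0\sim e^{-x}/\sqrt2$ and $y_j(x,\xi)=i^jy_0(e^{-ij\pi}x,e^{-ijn\pi}\xi)$. The relations of Section 4 hold with $T=0$, and $X_{\pm1}=\mathcal X(-e^{\mp i\varpi}\xi)$.

For real $\xi$, the solution $y_{-j}$ is the Schwarz reflection of $y_j$. If $y_j\sim x^{1/2}(a_j\log x+b_j)$ at the origin, then $W[y_{-j},y_j]=2i\operatorname{Im}(a_j\bar b_j)$. On the ray $x=e^{ij\pi}\rho$, the flux $\operatorname{Im}(\bar y_j\partial_\rho y_j)$ vanishes at infinity and equals $\operatorname{Im}(a_j\bar b_j)-j\pi|a_j|^2$ at the origin. Integrating its derivative with the help of (5.6) gives

$$
\frac{W[y_{-j},y_j]}{2i}=j\pi|a_j|^2+\xi\sin(jn\pi)\int_0^\infty d\rho\;\rho^{-n}|y_j|^2 .
\tag{D.1}
$$

For $j=1$ we have $\sin n\pi<0$, so $\mathcal X(\xi)>0$ for $\xi\le0$.

All zeros of $\mathcal X$ are real, by the argument of [16]. The function $D_0$ is entire of order $1/n<1$, and its zeros are negative by Hardy's inequality. At a zero of $\mathcal X$, (4.2) gives $|D_0(e^{in\pi}\xi)|=|D_0(e^{-in\pi}\xi)|$. Comparing the two Hadamard products factor by factor forces $\operatorname{Im}\xi=0$.

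Thus $\mathcal X$ vanishes only on the positive axis. Together with the decay (4.7), this allows the rotations $\xi\to e^{\pm i\varpi}\xi$, which give

$$
\int_0^\infty\frac{\xi^{\frac{d-3}2}\,d\xi}{\mathcal X(-e^{\mp i\varpi}\xi)}=\pm i\int_0^\infty\frac{\xi^{\frac{d-3}2}\,d\xi}{\mathcal X(-\xi)} .
$$

The terms $1/X_{\pm1}$ therefore cancel in $\mathcal F(0)$.

Finally, (4.2) gives $W[y_{-2},y_2]=i(X_1X_0X_{-1}-X_1-X_{-1})$. For $\xi\geq0$ this means

$$
\mathcal Z(\xi)=\frac{W[y_{-2},y_2]}{i\,|X_1|^2}.
$$

Since $\sin2n\pi=\sin2\varpi\ge0$, equation (D.1) with $j=2$ shows that $\mathcal Z\ge0$. At $\xi=0$ we have $y_0=\sqrt{x/\pi}\,K_0(x)$, so $X_j=2$ and $\mathcal Z(0)=1$. This proves (5.8).

## References

[1] Y. Jia and M. Kulaxizi, *Bulk phase shift and singularity*, arXiv:2602.06558.

[2] M. Kulaxizi, G. S. Ng and A. Parnachev, *Black holes, heavy states, phase shift and chaos*, arXiv:1812.03120.

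[3] V. Hubeny, H. Liu and M. Rangamani, *Bulk-cone singularities and signatures of horizon formation in AdS/CFT*, hep-th/0610041.

[4] M. Dodelson, C. Iossa, R. Karlsson, A. Lupsasca and A. Zhiboedov, *Black hole bulk-cone singularities*, arXiv:2310.15236.

[5] L. Fidkowski, V. Hubeny, M. Kleban and S. Shenker, *The black hole singularity in AdS/CFT*, hep-th/0306170.

[6] G. Festuccia and H. Liu, *Excursions beyond the horizon*, hep-th/0506202.

[7] N. Čeplak, H. Liu, A. Parnachev and S. Valach, *Black hole singularity from OPE*, arXiv:2404.17286.

[8] N. Afkhami-Jeddi, S. Caron-Huot, J. Chakravarty and A. Maloney, *Imprint of the black hole singularity on thermal two-point functions*, arXiv:2510.21673.

[9] I. J. Araya, C. Esper, Y. Jia, M. Kulaxizi and A. Parnachev, *Bulkcone singularities and complex geodesics*, arXiv:2602.12893.

[10] S. Grozdanov, S. Valach and M. Vrbica, *Bouncing geodesics, black hole singularities, and singularities of thermal correlators*, arXiv:2603.15598.

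[11] H. F. Jia and M. Rangamani, *Expiscating the black hole singularity in holography*, arXiv:2611.13261.

[12] S. Valach and M. Vrbica, *The spectral anatomy of complex-time singularities*, arXiv:2611.18520.

[13] A. Grassi and H. F. Jia, *Resurgence of black holes in thermal OPE*, arXiv:2610.37554.

[14] D. T. Son and A. O. Starinets, *Minkowski-space correlators in AdS/CFT correspondence*, hep-th/0205051.

[15] P. Dorey and R. Tateo, *On the relation between Stokes multipliers and the T-Q systems of conformal field theory*, hep-th/9906219.

[16] P. Dorey, C. Dunning and R. Tateo, *Spectral equivalences, Bethe Ansatz equations, and reality properties in PT-symmetric quantum mechanics*, hep-th/0103051.

[17] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[18] L. Motl and A. Neitzke, *Asymptotic black hole quasinormal frequencies*, hep-th/0301173.
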